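\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}
{\par\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}

\title{Modality and series of multigerms of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the stable modality of every
reduced curve singularity that is not stably simple, in a complex space of any
dimension. We deduce that for every $m$ those of modality at most $m$ are
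contained in finitely many series of normal forms, in which each singularity
occurs finitely often. The number of moduli along a series can be governed by
an arbitrary Diophantine equation, and its maximum is not computable.
\end{abstract}

\section{Introduction}

Simple singularities of parametrized curves were listed by J.~W.~Bruce and
T.~J.~Gaffney in the plane~\cite{BG}, by C.~G.~Gibson and C.~A.~Hobbs in
$\C^3$~\cite{GH} and, in the stable sense, by V.~I.~Arnold in any
dimension~\cite{Arn}. P.~A.~Kolgushkin and R.~R.~Sadykov~\cite{KS} extended
the last list to reducible curves. M.~Zhitomirskii~\cite{Zh} and
J.~Stevens~\cite{Ste} treated a more restrictive notion of simplicity.
Recently G.-M.~Greuel, K.~Mehmood and G.~Pfister~\cite{GMP} listed the unimodal
irreducible curves in $\C^3$. For plane curves of one fixed topological type,
the setting of Zariski's moduli problem~\cite{Zar}, normal forms are given
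in~\cite{HH,HR}, and the generic number of moduli of a branch in~\cite{Gen};
for branches in higher dimension see~\cite{HRR}. The modality of a function of
two variables can be read from its resolution~\cite{Wall}, and a finiteness
theorem for functions of bounded right modality in positive characteristic is
proved in~\cite{Svo}.

The lists of curves come from case-by-case calculations, which say little about
higher modality. They leave two general questions. What makes the modality of
a curve large? Is there a finite list of series for every modality? The second
is connected with Arnold's question of what a series of singularities
is~\cite[\S15]{AGV}. We answer both, for any number of components and any
dimension.

A multigerm in $\C^N$ is a collection $F=(f_1,\ldots,f_r)$ of analytic germs
$f_i:(\C,0)\to(\C^N,0)$, called its components. Its $N$ co-ordinate functions
are elements of $\cO=\prod_{i=1}^r\C[[t_i]]$. They generate a complete local
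subalgebra $R=R_F$, with maximal ideal $\m$. We always assume that
$\delta=\dim\cO/R$ is finite, i.e., that $F$ is the normalization of a reduced
curve. Then $F$ and all nearby multigerms are determined by their jets of a
common order, so we may pass freely between polynomials and series.

Two multigerms in $\C^N$ are equivalent if they belong to one orbit of the
right-left group $A$. Two multigerms are stably equivalent if they become
equivalent after zero co-ordinates are added. In both cases the condition is
that their rings are conjugate under the group
$\cR=\prod_i\mathop{\rm Aut}\C[[t_i]]$.

By Rosenlicht's theorem the space of $k$-jets is a finite disjoint union of
irreducible invariant subvarieties $X_j$ which have geometric quotients
$X_j/A$. We take all of them to be defined over $\overline\Q$.

\begin{definition}
The modality $\md_NF$ is the largest dimension of $X_j/A$ such that the $k$-jet
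of $F$ lies in the closure of $X_j$ (here $k$ is large). The stable modality
$\md F$ is the supremum of the modalities of the multigerms $(F,0,\ldots,0)$.
\end{definition}

This is Arnold's modality. The multigerm $F$ is stably simple if and only if
$\md F=0$. As in~\cite{KS}, $G_n$ denotes the $n$ co-ordinate axes.

\section{Statement of the results}

Let $\nu_i$ be the multiplicity of $f_i$, let $\nu=\sum\nu_i$, and let $\rho$
be the dimension of the span of the vectors $f_i'(0)$. Call $x\in R$
{\em transversal\/} if it has order $\nu_i$ on each component. A general linear
form is transversal. Choose such an $x$, and choose the parameters so that
$x=t_i^{\nu_i}$.

Put $U=\C[[x^{1/E}]]$, where $E$ is a common multiple of the $\nu_i$, and
normalize the order on $U$ by $\ord x=1$. The $\nu$ homomorphisms of
$\C[[x]]$-algebras $\sigma:\cO\to U$ are the {\em sheets\/} of $F$, that is,
its Puiseux expansions. The {\em contact\/} of two sheets is
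$$q(\sigma,\tau)=\min_{f\in R}\ord(\sigma f-\tau f)\ge1 .$$
It is finite for $\sigma\ne\tau$. Up to renumbering, the contacts do not depend
on $x$. They are the contacts of a general plane projection, and they encode
the outer Lipschitz type of the curve~\cite{PT,NP}.

\begin{definition}
The weight of $F$ is
$$w(F)=\nu(\nu-\rho)+\kappa,\qquad
\kappa=\sum_\sigma\ \sideset{}{'}\sum_{\tau\ne\sigma}\bigl(q(\sigma,\tau)-1\bigr),$$
where the two largest terms are omitted from each inner sum. If $\nu\le3$ then
$\kappa=0$.
\end{definition}

The weight vanishes only for $G_r$. For $(t^a,t^b)$ with coprime $3\le a<b$ it
equals $a^2+(a-3)(b-a)$.

\begin{theorem}\label{T1}
Every multigerm satisfies $\md F\le270\,w(F)$. If $F$ is not stably simple, then
$$\frac{w(F)}{60000}\le\md F\le270\,w(F).$$
For every multigerm in $\C^N$, $N\ge2$, one has $w(F)\le56\,(\md_NF+N)^2$.
\end{theorem}

We have not tried to optimize the constants. No exact formula in these data
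exists: $(t^5,t^6)$ and $(t^5,\ldots,t^9)$ have the same $\nu$, $\rho$ and
contacts, and only the second is stably simple. If $\nu\ge4$ and
$\rho\le\nu/2$, then by Lemma~\ref{chi} the weight is within a constant factor
of $\sum\nu_p^2$, summed over the infinitely near points of multiplicity
$\nu_p\ge4$ of a general plane projection.

\begin{definition}
A series is a family of multigerms $F_{n,a}$, $n\in\Z^p$, $a\in\C^s$, in which
each co-ordinate of each component is a fixed finite sum of terms
$c(a)\,t^{\ell(n)}$, with $c$ polynomial and $\ell$ affine. The indices $n$ are
subject to finitely many linear inequalities with integer coefficients, and
$(n,a)$ lies in a given constructible subset of $\C^{p+s}$.
\end{definition}

\begin{theorem}\label{T2}
For every $W$ there is a finite list of series whose members are, up to stable
equivalence, exactly the multigerms with $0<w\le W$. Each of these multigerms is
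stably equivalent to only finitely many members.

In particular, for every $m$ one finite list of series contains all multigerms
with $1\le\md F\le m$, and its members have stable modality at most $Cm$, where
$C$ is an absolute constant. For every $m$ and $N\ge2$, one finite list
contains all multigerms in $\C^N$ with $\md_NF\le m$.
\end{theorem}

We do not claim that the members of modality exactly $m$ can be singled out by
finitely many conditions of the same kind.

In~\cite{KS} only linear conditions on the indices occur, whereas our definition
allows polynomial ones. The next theorem shows that polynomial conditions
are intrinsic to the classification. The {\em value semigroup\/} of $F$ is the
set of vectors $(\ord_{t_1}f,\ldots,\ord_{t_r}f)$, where $f\in R$ is not a zero
divisor. Let $M(F)$ be Zariski's moduli space: the set of stable equivalence
classes with the same value semigroup as $F$.

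\begin{theorem}\label{T3}
Consider a system of $k$ equations in non-negative integers $n_1,\ldots,n_p$,
each either linear with integer coefficients or of the form $n_in_j=n_l$.
There is an explicit series $F_n$ of stable modality $O(k^2)$ such that
$M(F_n)$ is an algebraic torus whose dimension is the number of equations
satisfied by $n$.

Consequently there is an $m$ such that no algorithm computes
$\max_n\dim M(F_n)$ for all series with integer coefficients and of stable
modality at most $m$.
\end{theorem}

\section{The methods of proof}

We count moduli by transcendence degree, as in the theory of essential
dimension~\cite{BR}. Let $\pa F=\pa R_F$ be the least transcendence degree over
$\Q$ of a field over which some conjugate of $R_F$ is defined.

\begin{lemma}\label{par}
$\md_NF$ is the least $d$ such that $\pa F'\le d$ for all $F'$ in a
neighbourhood of $F$. If $R'\subset\cO$ is a local ring containing $R_F$, then
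$\pa R'\le\md F$.
\end{lemma}

\begin{proof}
A ring defined over a field has a minimal system of generators over that field.
An orbit in $X_j$ has a point over the algebraic closure of the field of
definition of its image in $X_j/A$. Hence, for $F'$ in $X_j$, the number
$\pa F'$ is the transcendence degree of this image. It is at most
$\dim X_j/A$, with equality off countably many proper subvarieties, and so on a
set dense in the classical topology. For the second statement, add small
multiples of generators of $R'$ to the co-ordinates of $F$.
\end{proof}

\begin{lemma}\label{gen}
Let $F_y$ be an algebraic family of multigerms with bounded $\delta$ over an
irreducible variety $Y$. If every equivalence class has codimension at least
$d$ in $Y$, then $\pa F_y\ge d$ for a classically dense set of $y$.
\end{lemma}

\begin{proof}
Let the family be defined over a countable algebraically closed field $k$, and
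let $y$ be generic over $k$. If $F_y$ is equivalent to a multigerm over $k'$,
then the class of $y$ is a constructible set defined over $kk'$. Thus
$\dim Y\le\mathop{\rm trdeg}k'+(\dim Y-d)$.
\end{proof}

This lemma also applies to families of rings with constant $\delta$, since
generators can be chosen locally on $Y$.

For upper bounds we use the following observation. A complex point of a
$k$-scheme, at which the scheme has dimension at most $d$, is defined over an
extension of $k$ of transcendence degree at most $d$. We say that it
{\em costs\/} at most $d$. For example, an ideal $I$ of colength $l$ with $\mu$
generators in a given algebra $S$ costs at most $\mu l$, because the tangent
space to the Hilbert scheme at $I$ is $\Hom_S(I,S/I)$.

We need two known results.

\begin{lemma}[Ellingsrud and Lehn~\cite{EL}]\label{quot}
The variety of quotient modules of $\C[[X,Y]]^d$ of length $l\ge1$ has
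dimension $dl-1$.
\end{lemma}

\begin{lemma}[Mather~\cite{Mat}]\label{mather}
Let a Lie group act on a manifold. If a path is everywhere tangent to the
orbits, and the dimension of the orbits is constant along it, then it lies in
one orbit.
\end{lemma}

Finally we fix some notation for sheets. The sheets define an embedding
\begin{equation}\label{sandwich}
xU^\nu\subset\cO\otimes_{\C[[x]]}U\subset U^\nu,
\end{equation}
as one sees from the basis $t_i^e$, $0\le e<\nu_i$, of $\cO$. The cyclic Galois
group $\Gamma$ of $U$ over $\C[[x]]$ permutes the sheets and preserves contacts.
Its orbits correspond to the components, and $\cO$ is the ring of equivariant
$U$-valued functions on the set of sheets.

The relation $q(\sigma,\tau)\ge s$ is an equivalence relation. Its classes are
the {\em clusters of level $s$}. Writing $a_+=\max(a,0)$, we have
\begin{equation}\label{integral}
\kappa=\int_1^\infty\Psi(s)\,ds,\qquad
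\Psi(s)=\sum_{\text{clusters $K$ of level }s}|K|\,(|K|-3)_+ .
\end{equation}
The function $\Psi$ is non-increasing. Removing components does not increase
$\kappa$.

Suppose we are given a $\Gamma$-invariant collection of disjoint sets of
sheets, called {\em packets}. A $\Gamma$-orbit $\alpha$ of packets is a
{\em block}. Let it consist of $d_\alpha$ packets with $k_\alpha$ sheets each.
These sheets correspond to a direct factor $\cO_\alpha$ of $\cO$. The functions
which are constant on each packet form a subring
$D_\alpha=\C[[z_\alpha]]$ with $z_\alpha^{d_\alpha}=x$. Averaging over the
packets gives a splitting
$$\cO_\alpha=D_\alpha\oplus L_\alpha,$$
where $L_\alpha$ is a free $D_\alpha$-module of rank $k_\alpha-1$. The
derivation $\theta=x\,d/dx$ preserves both summands.

\part{Modality of multigerms}

\section{Curves of multiplicity at most three}

Let $z=(t_i^{k_i})_i\in\cO$ with $\sum k_i\le3$, and grade $\cO$ by $\deg z=1$.
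The elements of trace zero over $\C[[z]]$ have a basis of at most two elements
$\varepsilon_j$, which are homogeneous of degrees in $[0,1)$ and have rational
coefficients. Let $S\subset\cO$ be a $\C[[z]]$-subalgebra of finite codimension.
It is the direct sum of $\C[[z]]$ and its own trace zero part. So, after
renumbering the $\varepsilon_j$, it has one of the bases
\begin{equation}\label{bases}
\{1\},\qquad\{1,\ z^a\varepsilon_1\},\qquad
\{1,\ z^a(\varepsilon_1+\lambda(z)\varepsilon_2),\ z^b\varepsilon_2\}.
\end{equation}

\begin{lemma}\label{three}
For every $j\ge1$, a change $t_i\mapsto t_iv^{1/k_i}$ with
$v\in1+z^j\C[[z]]$ reduces $\lambda$ to the form $\lambda_0+z^cp(z)$, where
$\lambda_0\in\C$ and $p$ is a polynomial of degree less than $j$. In particular,
a conjugate of $S$ is defined over a field of transcendence degree at most $2$.
\end{lemma}

\begin{proof}
The change replaces $\lambda(z)$ by $\lambda(zv)v^\eta$, where
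$\eta=\deg\varepsilon_2-\deg\varepsilon_1$ and $|\eta|<1$. Put
$\lambda_0=\lambda(0)$ if $\eta=0$, and $\lambda_0=0$ otherwise. If
$\lambda\ne\lambda_0$, write $\lambda-\lambda_0=z^c\varphi(z)$ with
$\varphi(0)\ne0$. Then $c+\eta\ne0$. Let $p$ be the truncation of $\varphi$
modulo $z^j$. By Hensel's lemma the equation $v^{c+\eta}\varphi(zv)=p(z)$ has a
solution $v\equiv1$ modulo $z^j$. For the last statement take $j=1$.
\end{proof}

\section{Multigerms with a given plane projection}

Let $P\subset\cO$ be the ring of a plane multigerm $(x,y)$. Put
$$\chi(P)=\sum_p\nu_p(\nu_p-3)_+,$$
where $\nu_p$ runs over the multiplicities of the curve at the origin and at
all infinitely near points. We express $\chi$ through the Fitting ideal of
quadruple points (compare~\cite{MP}).

\begin{lemma}\label{chi}
The number $\chi$ is upper semicontinuous in $(x,y)$. If $x\in R_F$ is
transversal and $y$ is a general linear form, then
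$\kappa\le\chi(P)\le\kappa+2\nu^2$.
\end{lemma}

\begin{proof}
Regard $\cO$ as a module over $\C[[X,Y]]$ through $(x,y)$. Let $\Phi\subset\cO$
be the ideal generated by the image of its Fitting ideal $\mathop{\rm Fitt}_3$.
We claim that $\chi(P)=\dim\cO/\Phi$.

Let $\mu$ be the multiplicity of $P$, and choose co-ordinates with $x$
transversal for $P$. Let $B(x)$ be the matrix of multiplication by $y$ on the
free $\C[[x]]$-module $\cO$ of rank $\mu$. Then $Y-B(X)$ is a presentation
matrix of $\cO$, so $\Phi$ is generated by the minors of order $\mu-3$ of
$y-B(x)$. If $\mu\le3$, then $\Phi=\cO$ and $\chi=0$. Otherwise write $y=xy_1$
and $B=xB_1$. We get $\Phi=x^{\mu-3}\Phi_1$, where $\Phi_1$ is the product of
the corresponding ideals at the points of the strict transform. Since
$\dim\cO/x^{\mu-3}\cO=\mu(\mu-3)$, the claim follows by induction.

Now consider a holomorphic family $(x_a,y_a)$. The map $(x_a,y_a,a)$ has a
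finite representative. Take $\mathop{\rm Fitt}_3$ of the direct image of the
structure sheaf, and pull back its generators to functions $\varphi_j(t,a)$.
Fitting ideals commute with base change, so for $a=0$ these functions generate
$\Phi$. For other $a$, the completed stalk of the direct image at the origin has
$\cO$ as a direct summand, so they belong to the ideal $\Phi_a$ of
$(x_a,y_a)$. Their orders at $t_i=0$ can only drop for small $a$. This proves
semicontinuity.

For general $y$ we have $\ord(\sigma y-\tau y)=q(\sigma,\tau)$ for all sheets.
In particular $P$ has finite codimension. Assume $\nu\ge4$. Let $H$ be the
matrix of the embedding $\cO\otimes U\subset U^\nu$, and let $\Delta$ be the
diagonal matrix with entries $\tau y$. Then $HB=\Delta H$, and both $H$ and
$xH^{-1}$ have entries in $U$ by~\eqref{sandwich}. Hence
$$x(\sigma y-\Delta)=H(\sigma y-B)(xH^{-1}),\qquad
x(\sigma y-B)=(xH^{-1})(\sigma y-\Delta)H.$$
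The least order of a minor of size $\nu-3$ of $\sigma y-\Delta$ is
$\sum'_\tau q(\sigma,\tau)$, a sum of $\nu-3$ terms. So $\ord\sigma(\Phi)$
differs from this sum by at most $\nu-3$. It remains to use
$\dim\cO/\Phi=\sum_\sigma\ord\sigma(\Phi)$.
\end{proof}

\begin{lemma}\label{plane}
If a local ring $R\subset\cO$ contains $P$, then $\pa R\le33\chi(P)+2$.
\end{lemma}

\begin{proof}
Blow up successively all points of multiplicity at least $4$ of the plane
curve. We obtain a ring $P_1\supset P$ which is a product of rings of plane
curves of multiplicity at most $3$, and
$$l:=\dim P_1/P=\sum_{\nu_p\ge4}\tfrac12\nu_p(\nu_p-1)\le\tfrac32\chi .$$
Both rings are Gorenstein. Therefore the conductor $\Hom_P(P_1,P)$ is a
principal ideal $cP_1$, and the $P$-modules $P_1/P$ and $P/cP_1$ are dual to
each other. In particular $\dim P_1/cP_1=2l$.

Put $S=P_1R$. Over each local factor of $P_1$, with transversal element $z$, the
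corresponding factor of $S$ is free of rank at most $3$ over $\C[[z]]$. By
Nakayama's lemma, three general elements $s_1,s_2,s_3$ of $R$ generate $S$ as a
$P_1$-module. Put $M=Ps_1+Ps_2+Ps_3$. Then
$$cS\subset M\subset R\subset S,\qquad \dim S/cS=\dim\cO/c\cO=2l,$$
and $S/M$ is a quotient of $(P_1/P)^3$.

We now count parameters. The multiplicity of $P$ is at most $\max(3,\chi)$, and
the number of triple points of $P_1$ is at most one third of it. By
Lemma~\ref{three}, after a conjugation $S$ is defined over a field of
transcendence degree at most $\chi+2$. The ideal $cS$ costs at most $2l$. The
classes of $x,y,s_1,s_2,s_3$ in $S/cS$ cost at most $10l$. These data define $M$
and the $\C[[X,Y]]$-module $S/M$.

It remains to choose the submodule $R/M$. The variety of submodules of $S/M$
embeds in that of $(P_1/P)^3$. By duality it embeds in the variety of quotients
of $\C[[X,Y]]^3$ of length at most $3l$. So $R/M$ costs at most $9l$ by
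Lemma~\ref{quot}. The total is at most $\chi+2+21l\le33\chi+2$.
\end{proof}

\section{Multigerms with many regular components}\label{axes}

Let a multigerm be the union of $n$ regular components with independent
tangents and a multigerm $X$. Choose co-ordinates $x_1,\ldots,x_n,y_1,y_2,\ldots$
in which the regular components are the $x_j$-axes. Let $I\subset R_X$ be the
ideal generated by the $y_j$ and the $x_ix_j$, $i\ne j$. The ring of
$G_n\cup X$ is the fibre product of the rings of $G_n$ and $X$ over $R_X/I$.
Thus it is determined by $R_X$, $I$ and the classes of $x_1,\ldots,x_n$ modulo
$I$.

\begin{lemma}\label{lines}
Let $X$ have multiplicity $\mu$, and let none of its components be tangent to
one of the $n$ axes. Then $\pa(G_n\cup X)\le\pa X+2\mu(\mu+n)$.
\end{lemma}

\begin{proof}
On a component of $X$ of multiplicity $\nu_i$, some generator of $I$ has order
at most $2\nu_i$. Hence a general element of $I$ generates an ideal of colength
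at most $2\mu$, and $\dim R_X/I\le2\mu$. The ideal $I$ is free of rank $\mu$ over
the power series in a transversal element, so it has at most $\mu$ generators.
Thus $I$ costs at most $2\mu^2$. The classes of the $x_j$ cost at most $2\mu n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T1}]
Add any number of zero co-ordinates to $F$, and mark $\rho$ regular components
with independent tangents. They keep these properties in a nearby multigerm
$F'$. If $\nu=\rho$, then $F'$ is equivalent to $G_\rho$ and $\pa F'=0$.

Otherwise let $X$ consist of the unmarked components of $F'$ and the marked
ones tangent to them. At most $\nu-\rho$ marked components are included. So $X$
is close to one of finitely many sub-multigerms of $F$ of multiplicity at most
$2(\nu-\rho)$. Apply Lemma~\ref{chi} to a general plane projection of this
sub-multigerm, and Lemma~\ref{plane} to the same projection of $X$. Together
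with Lemma~\ref{lines} this gives
$$\pa F'\le33\bigl(\kappa+8(\nu-\rho)^2\bigr)+2+4(\nu-\rho)\nu\le270\,w(F).$$
Now use Lemma~\ref{par}.
\end{proof}

\section{Multigerms of large multiplicity}

The lower bounds use families of rings lying between an ideal and its square, a
device familiar from Mumford's non-smoothable curves~\cite{Mum}.

\begin{lemma}\label{grass}
Let $1\le a_i\le\nu_i$, $a=\sum a_i$ and $J=\prod t_i^{a_i}\C[[t_i]]$. Suppose
that the span of the co-ordinate functions has codimension at least $b$ in
$J/J^2$. Then $\md F\ge b(a-b)-a$.
\end{lemma}

\begin{proof}
A subspace $V\subset J/J^2$ of codimension $b$ defines a ring $R_V=\C+V+J^2$.
The group $\cR$ acts on $J/J^2$ through a group of dimension at most $a$. By
Lemma~\ref{gen}, $\pa R_V\ge b(a-b)-a$ for a dense set of $V$. Take such a $V$
close to a subspace containing the classes of the co-ordinate functions.
Perturb these functions slightly so that they lie in $R_V$, and add small
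multiples of generators of $R_V$. The number of generators is bounded
independently of $V$, so Lemma~\ref{par} applies.
\end{proof}

The normal forms in the next proof are those of items 3.1--3.4 and 4.1
of~\cite{KS}.

\begin{lemma}\label{small}
Let $F=G_n\cup X$, where $X$ is irreducible of multiplicity $\mu\le3$. Then
either $F$ is stably simple, or $\md F\ge n-2$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{axes}. Let $t$ be the parameter on $X$, and
let $Y\subset\C[[t]]$ be the span of the $y_j$. If $\mu\ge2$ and
$Y\subset(t^4)$, apply Lemma~\ref{grass} with $a=n+2$, $b=2$. If $\mu=3$ and $Y$
has dimension at most $1$ modulo $t^6$, apply it with $a=n+3$, $b=2$. In both
cases $\md F\ge n-2$.

Otherwise one of three conditions holds: $\mu=1$; or $\mu\le2$ and
$Y\not\subset(t^4)$; or $Y\not\subset(t^4)$ and $Y$ has dimension at least $2$
modulo $t^6$. These conditions are open in every ambient dimension. By
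Lemma~\ref{par} it suffices to show that they imply $\pa F=0$. There are four
cases.

1. $\mu=1$. Either $I=(t)$, or we may take $x_1=t$ and $I=(t^k)$. In the latter
case $x_1x_j\in I$ gives $x_j\equiv c_jt^{k-1}$ for $j>1$.

2. $\mu=2$ and $I$ contains an element of order $2$. Take this element to be
$t^2$. Then $R_X=\C[[t^2,t^{2k+1}]]$, the ideal $I$ is $t^2R_X$ or maximal, and
$x_j\equiv c_jt^{2k+1}$.

3. $\mu=2$ and the least order in $I$ is $3$. Take $t^3\in I$. Then
$R_X=\C[[t^2,t^3]]$ and $I=(t^3,t^{2k})$, with $k=2$ or $3$. After renumbering
the axes and reparametrizing the first one, $x_1\equiv t^2$. Hence
$x_j\equiv c_jt^{2k-2}$ for $j>1$.

4. $\mu=3$. The ring $\C+I$ has semigroup $\langle3,4,5\rangle$,
$\langle3,4\rangle$, $\langle3,5,7\rangle$ or $\langle3,5\rangle$. Each such
ring is monomial in a suitable parameter (the two plane ones are $E_6$ and
$E_8$). The maximal ideal of $R_X/I$ is zero in the first case. In the other
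cases it is contained in the span of $t^5$, $t^4$ and $t^7$ respectively; in the
last case an element of order $4$ in $R_X$ would give one of order $7$ in $I$.
So $x_j\equiv c_jt^k$ for one exponent $k$.

In each case, rescaling the axes makes every $c_j$ equal to $0$ or $1$.
\end{proof}

\begin{lemma}\label{first}
If $F$ is not stably simple, then $\nu(\nu-\rho)\le441\md F$.
\end{lemma}

\begin{proof}
Take $a_i=\max(1,\lfloor\nu_i/2\rfloor)$. The co-ordinate functions span a
subspace of dimension $\rho$ in $J/J^2$. Put $c=a-\rho$. Then $a\ge\nu/3$ and
$c\ge(\nu-\rho)/3$.

If $a\le7$, then $\nu\le21$ and we are done. If $c=0$, then $F$ is $G_r$, which
is stably simple. If $c=1$, then Lemma~\ref{small} applies with $n=\rho$, so
$\nu-\rho\le3$ and $\nu\le\md F+5$. Finally let $a\ge8$ and $c\ge2$. Put
$b=\min(c,\lfloor a/2\rfloor)$, so that $2\le b\le a/2$ and $b\ge c/3$. By
Lemma~\ref{grass},
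$$\md F\ge b(a-b)-a\ge ab/4\ge\nu(\nu-\rho)/108.\qedhere$$
\end{proof}

\section{Multigerms with four tangent sheets}\label{packets}

We form packets by the following rule. Let an integer $h$ decrease from a large
value to $1$. If a cluster of level $2h$ contains at least four sheets not yet
used, all these unused sheets form a packet $K$ of {\em depth\/} $h_K=h$. The
rule is $\Gamma$-invariant, so each block $\alpha$ has a depth $h_\alpha$. By
construction
\begin{equation}\label{near}
R|_{\cO_\alpha}\subset D_\alpha\oplus x^{2h_\alpha}L_\alpha .
\end{equation}
For packets $K\ni\sigma$ and $K'\ni\tau$ put
$$m(K,K')=\min\bigl(q(\sigma,\tau),h_K,h_{K'}\bigr),\qquad
\Theta=\sum_{K,K'}|K|\,|K'|\,m(K,K').$$
The number $m(K,K')$ does not depend on $\sigma$ and $\tau$, and $m(K,K)=h_K$.

Let $\nu_*$ be the total size of those classes of the relation $q>1$ which have
at least four sheets. All packets lie in these classes. Among $\rho$ regular
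components with independent tangents, at most one belongs to any class. Hence
$\nu_*\le2(\nu-\rho)$, and so $\nu_*^2\le2\nu(\nu-\rho)$.

\begin{lemma}\label{theta}
$\kappa\le4\Theta+\nu_*^2$.
\end{lemma}

\begin{proof}
Take a cluster of level $2h$ with $k\ge4$ sheets. Let $g$ of them lie in packets
of depth at least $h$. Then $g\ge\max(4,k-3)$, so $g^2\ge k(k-3)/2$. Sum over
all such clusters and all $h\ge1$. A pair of sheets from packets $K$ and $K'$ is
counted in the sum of the $g^2$ at most $m(K,K')$ times. Thus
$\Theta\ge\frac12\sum_{h\ge1}\Psi(2h)$. On the other hand, \eqref{integral}
gives $\kappa\le\nu_*^2+2\sum_{h\ge1}\Psi(2h)$.
\end{proof}

By~\eqref{near}, averaging defines a ring homomorphism from $R$ to
$\overline D_\alpha=D_\alpha/x^{h_\alpha}D_\alpha$.

\begin{lemma}\label{hom}
For any blocks $\alpha$ and $\beta$,
$$\dim\Hom_R(\overline D_\alpha,\overline D_\beta)\ge
\sum_{K\in\alpha,\ K'\in\beta}\bigl(m(K,K')-2\bigr).$$
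\end{lemma}

\begin{proof}
Tensoring with $U$ over $\C[[x]]$ commutes with $\Hom$ and multiplies dimensions
by $E$. As in~\eqref{sandwich}, we have
$xU^{d_\alpha}\subset D_\alpha\otimes U\subset U^{d_\alpha}$, with co-ordinates
indexed by the packets. Consider matrices $(c_{K'K})$ over $U$ with
$$\ord c_{K'K}\ge h_\beta+1-m(K,K').$$
Such a matrix maps $D_\alpha\otimes U$ into
$xU^{d_\beta}\subset D_\beta\otimes U$. It maps $x^{h_\alpha}D_\alpha\otimes U$
into $x^{h_\beta+1}U^{d_\beta}\subset x^{h_\beta}D_\beta\otimes U$. Modulo the
last module it commutes with every $f\in R$, since the averages of $f$ over $K$
and $K'$ differ by a series of order at least $m(K,K')$. So it induces a
homomorphism of $R\otimes U$-modules
$\overline D_\alpha\otimes U\to\overline D_\beta\otimes U$.

If this homomorphism is zero, then evaluation on $xU^{d_\alpha}$ shows that
$\ord c_{K'K}\ge h_\beta-1$ for all $K,K'$. The homomorphisms obtained therefore
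form a space of dimension at least $E\sum(m(K,K')-2)$.
\end{proof}

\begin{lemma}\label{second}
$\md F\ge\Theta/16-\nu_*^2$.
\end{lemma}

\begin{proof}
Let $J=\bigoplus_\alpha x^{h_\alpha}\cO_\alpha$, an ideal of $\cO$. Put
$$T=R+\bigoplus_\alpha\bigl(x^{h_\alpha}D_\alpha\oplus x^{2h_\alpha}L_\alpha\bigr),
\qquad Q=(R+J)/T .$$
By~\eqref{near}, $T$ is an $R$-module and
$$Q=\bigoplus_\alpha x^{h_\alpha}L_\alpha/x^{2h_\alpha}L_\alpha
\cong\bigoplus_\alpha\overline D_\alpha^{\,k_\alpha-1}.$$
Since $J^2\subset T$, the preimage $R_M\subset R+J$ of any $R$-submodule
$M\subset Q$ is a local ring containing $R$.

For a packet $K$ put $u_K=\lfloor(|K|-1)/2\rfloor$ and $v_K=|K|-1-u_K$. Both
numbers lie between $|K|/4$ and $|K|/2$, and $u_Kv_K-1\ge|K|^2/16$. Split each
$\overline D_\alpha^{\,k_\alpha-1}$ into free summands of ranks $u_K$ and $v_K$,
where $K\in\alpha$. This gives $Q=Q'\oplus Q''$. Let $M$ run over the graphs of
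the elements of $Y=\Hom_R(Q',Q'')$. By Lemma~\ref{hom},
$$\dim Y\ge\sum_{K,K'}u_Kv_{K'}\,m(K,K')-\nu_*^2/2 .$$

We now bound the dimension of an equivalence class in $Y$. Fix $M$, and suppose
that $gR_M=R_{M'}$ with $g\in\cR$. The module $M'$ is the image of
$R_{M'}\cap J=g(R_M\cap J)$ in $Q$. So it depends only on the action of $g$ on
$J/J^2$. Put $x'=g^{-1}x$. Since $g^{-1}t_i=t_i(x'/x)^{1/\nu_i}$, this action is
determined, up to finitely many choices, by the classes of $x'$ in the rings
$\cO_\alpha/x^{h_\alpha+1}\cO_\alpha$. But $x'\in R_M\cap x\cO$, so its
component in $\cO_\alpha$ lies in $xD_\alpha\oplus x^{h_\alpha}L_\alpha$. This
leaves $d_\alpha h_\alpha+d_\alpha(k_\alpha-1)$ parameters for each block. Hence
every class has dimension at most $\sum_Kh_K+\nu_*$.

Subtract $h_K=m(K,K)$ from the diagonal terms in the bound for $\dim Y$. We find
that every class has codimension at least
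$\Theta/16-\nu_*^2/2-\nu_*\ge\Theta/16-\nu_*^2$; the last step uses that $\nu_*$
is zero or at least $4$. Now apply Lemmas~\ref{gen} and~\ref{par}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T1}]
By Lemmas~\ref{theta} and~\ref{second},
$\kappa\le64\md F+65\nu_*^2\le64\md F+130\,\nu(\nu-\rho)$. By Lemma~\ref{first},
$w(F)\le(64+131\cdot441)\md F\le60000\md F$.
\end{proof}

\section{Multigerms in a space of fixed dimension}

We keep the packets of Section~\ref{packets}.

\begin{lemma}\label{fixed}
For a multigerm in $\C^N$, $N\ge2$,
$$\md_NF\ge(N-1)\nu-N^2,\qquad \md_NF\ge\sum_K(|K|-3)(h_K-1).$$
\end{lemma}

\begin{proof}
For the first inequality we may assume $\nu\ge N$. Put $J=x\cO$, and consider
general perturbations of $F$ with co-ordinates in $J$. The span of the
co-ordinates in $J/J^2$ defines a submersion to a Grassmannian of dimension
$N(\nu-N)$. Equivalent multigerms have their images in one $\cR$-orbit, which
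has dimension at most $\nu$. Apply Lemmas~\ref{gen} and~\ref{par}.

For the second inequality write $F=(x,y,\ldots)$ with $x$ transversal. Consider
the family $F_g=(x,y+g,\ldots)$, where $g$ runs over the polynomials of a large
bounded degree in $\bigoplus x^{h_\alpha}L_\alpha$. We restrict to the open set
where $\delta\le\delta(F)$. The tangent space to the orbit of $F_g$ is
$\m_g^{\oplus N}+\cO\,\theta F_g$, where $\m_g$ is the maximal ideal of its ring.
If a variation $v$ of $g$ is tangent to the orbit, then for some $\varphi\in\cO$
$$\varphi x\in\m_g,\qquad v-\varphi\,\theta(y+g)\in\m_g .$$

Restrict to one block and drop the index $\alpha$. By~\eqref{near}, $\m_g$ maps
into the ring $B=D+Dg+x^{2h}\cO$, and $\theta y\in xD+x^{2h}\cO$. From
$\varphi x\in B$ we get $\varphi\,\theta y\in B$ and $\varphi\in D+x^{h-1}\cO$.
Projecting the second relation to $L$, we obtain
$$v\in Dg+D\,\theta g+x^{2h-1}L .$$
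This subspace has codimension at least $d(k-3)(h-1)$ in $x^hL$. Sum over the
blocks and apply Lemmas~\ref{gen} and~\ref{par}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Lemma~\ref{fixed} gives $\nu\le2(\md_NF+N)$ and
$\Theta\le\nu\sum_K|K|h_K\le\nu(4\md_NF+\nu)$. By Lemma~\ref{theta},
$$w(F)\le16\nu\md_NF+6\nu^2\le56(\md_NF+N)^2.\qedhere$$
\end{proof}

\part{Series of multigerms}

\section{Multigerms of bounded weight}

Let $0<w(F)\le W$. Then $\nu\le W$, so there are finitely many possibilities for
$\nu_1,\ldots,\nu_r$. We fix them and put $x=(t_i^{\nu_i})_i$. We write elements
of $\cO$ in the $\C[[x]]$-basis $t_i^e$, $0\le e<\nu_i$.

\begin{lemma}\label{few}
There is a number $B$, depending only on $W$, with the following property. After
a conjugation, $x$ is a transversal element of $R$, and $\m$ has a
$\C[[x]]$-basis $\varphi_1,\ldots,\varphi_\nu$ whose entries are sums of at most
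$B$ terms $ax^n$, with $1\le n\le\delta+1$.
\end{lemma}

\begin{proof}
First arrange that $x$ is transversal. Put $H=\lceil W\rceil+2$. By
\eqref{integral}, each cluster of level $H$ has at most three sheets. Take
these clusters as packets. After multiplying the $t_i$ by roots of unity, each
$z_\alpha$ is a power of $t_i$ on every component of its block. Put
$D=\prod D_\alpha$, $S=DR=\prod S_\alpha$ and $k=3\nu H$.

We claim that $x^kS\subset R$. Let $y$ be a general linear form and $K$ a
packet. The resultant of the polynomials
$$\prod_{\sigma\in K}(Y-\sigma y),\qquad\prod_{\tau\notin K}(Y-\tau y)$$
has order at most $k$, and it is a combination of them with coefficients in
$U[Y]$. Substitute $Y=y$ in the second summand of this combination. We see that
the function equal to $x^k$ on $K$ and to $0$ elsewhere lies in $R\otimes U$.
Therefore $x^kD\subset(R\otimes U)\cap\cO=R$, which proves the claim.

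Apply Lemma~\ref{three} to each $S_\alpha$, with $j=d_\alpha k$. The resulting
change $g$ preserves $D$ and $x^kD$, and $g^{-1}x-x\in x^kD\subset R$. So, after
replacing $R$ and $S$ by $gR$ and $gS$, the element $x$ is still transversal in
$R$, and $x^kS\subset\m\subset S$.

The bases~\eqref{bases}, multiplied by $z_\alpha^e$ with $0\le e<d_\alpha$, now
give a $\C[[x]]$-basis of $S$ whose number of terms is bounded in terms of $W$.
Relative to it, $\m$ has a triangular basis whose entries are polynomials in
$x$ of degree at most $k$. This gives the bound $B$. Finally, $\m\subset x\cO$
and $x^{\delta+2}\cO\subset x\m$. So all terms have $n\ge1$, and those with
$n\ge\delta+2$ may be dropped.
\end{proof}

Let $F_{n,a}=(\varphi_1,\ldots,\varphi_\nu)$ be the multigerm in which every
entry is a sum of $B$ terms $ax^n$. All the exponents $n\in\Z^p$, $n\ge1$, and
all the coefficients $a\in\C^s$ are independent variables. Let $\Lambda$ be the
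$\C[[x]]$-span of the $\varphi_j$. Denote by ${\mathcal Z}$ the set of $(n,a)$
satisfying the following two conditions.
\begin{enumerate}
\item $\Lambda$ has finite codimension in $\cO$, and contains $x$ and all
products $\varphi_i\varphi_j$. Then $\C+\Lambda$ is the ring of $F_{n,a}$, and
$x$ is transversal.
\item $0<w(F_{n,a})\le W$, and all exponents are at most $\delta(F_{n,a})+1$.
\end{enumerate}
By Lemma~\ref{few}, every class under consideration occurs in ${\mathcal Z}$. By
the second condition it occurs for finitely many $n$. It remains to remove the
superfluous coefficients, uniformly in $n$.

Call a set {\em admissible\/} if it is a finite union of sets
$\{n\in\Pi,\ (n,a)\in Z\}$, where $\Pi\subset\Z^p$ is given by linear
inequalities with integer coefficients, and $Z$ is constructible over
$\overline\Q$. Admissible sets form a Boolean algebra. Call a function
{\em piecewise affine\/} if, on each part of some finite admissible partition, it
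is either infinite or an affine function of $n$ alone, with rational
coefficients.

\begin{lemma}\label{adm}
The set ${\mathcal Z}$ is admissible. On it, the codimension of the tangent
space to the orbit,
$T_{n,a}=\Lambda^{\oplus\nu}+\cO\,\theta F_{n,a}$, is piecewise affine. The set
of triples $(n,a,v)$ with $(n,a)\in{\mathcal Z}$, $v\in\C^s$ and
$\partial_vF_{n,a}\in T_{n,a}$ is admissible. Here $\partial_v$ is the
derivative with respect to $a$ in the direction $v$.
\end{lemma}

\begin{proof}
Consider finite sums $\sum c_j(n,a)x^{\ell_j(n)}$, where the $c_j$ are
polynomials over $\overline\Q$ and the $\ell_j$ are affine over $\Q$. They form
a ring preserved by $\theta$. (It is through $\theta$ that the exponents enter
the coefficients.) The order of such a sum is piecewise affine. Indeed, subdivide
according to the ordering of the $\ell_j(n)$, collect equal powers, and
subdivide again according to the first non-zero coefficient.

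Take a matrix with entries of this form in $\C[[x]]$. The codimension of the
span of its columns is the least order of a minor using all the rows. So it is
piecewise affine. A vector belongs to a span of finite codimension if and only
if appending it does not change the codimension. This treats condition~1, the
numbers $\delta$ and $\rho$, and both statements about $T_{n,a}$. The contacts
$\min_j\ord(\sigma\varphi_j-\tau\varphi_j)$ are piecewise affine as well, and
hence so is $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Divide $\Z^p$ into finitely many sets $\Pi$, given by linear inequalities, over
each of which all the sets and partitions in Lemma~\ref{adm} are cut out by
constructible conditions. Fix one $\Pi$. By generic smoothness and Noetherian
induction, the part of ${\mathcal Z}$ over $\Pi$ is cut out by finitely many
smooth locally closed varieties $Z\subset\C^{p+s}$ over $\overline\Q$ with the
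following properties. The projection $Z\to\C^p$ has constant rank, so its fibres
$Z_n$ are smooth. For $n\in\Pi$ and $a\in Z_n$, the codimension of $T_{n,a}$
depends only on $n$, and the space
$$V_{n,a}=\{v\in T_aZ_n:\ \partial_vF_{n,a}\in T_{n,a}\}$$
has a dimension $d$ which depends only on $Z$. The condition $v\in V_{n,a}$ is
constructible in $(n,a,v)$.

Fix $n\in\Pi$. Since $\delta$ is bounded on $Z_n$, we can work in one jet space.
There the orbits through the points of $Z_n$ have constant dimension, and the
$V_{n,a}$ form a subbundle of $TZ_n$. Let $O\subset Z_n$ be an equivalence class.
It is locally closed, and its Zariski tangent spaces lie in the $V_{n,a}$. By
Lemma~\ref{mather}, it is preserved by the flows of local sections of this
subbundle. Therefore $O$ is smooth of pure dimension $d$, and $T_aO=V_{n,a}$.

Choose affine subspaces $A_0,\ldots,A_s\subset\C^s$ of codimension $d$ such that
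all the coefficients of their equations are algebraically independent over
$\overline\Q$. For each $j$ define a series by the conditions
$$n\in\Pi,\qquad(n,a)\in Z,\qquad a\in A_j,\qquad V_{n,a}\cap T_aA_j=0 .$$
The points of $O$ in this series are isolated in $O\cap A_j$, so there are
finitely many of them.

On the other hand, for any $a\in O$ the variety $O$ is defined over
$\overline\Q(a)$, a field of transcendence degree at most $s$. So for at least
one $j$ the coefficients of $A_j$ remain algebraically independent over this
field. This $A_j$ is generic for $O$, and meets it transversally in a non-empty
set. Thus every class occurs in the list, and it occurs finitely many times.

The remaining assertions follow from Theorem~\ref{T1}. For fixed $N$ one adds
$G_1,\ldots,G_N$ to the list.
\end{proof}

\section{Multigerms with components of multiplicity one and two}

Take a finite oriented graph without loops, with an odd label $m_e\ge3$ on each
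edge $e$. Let $e^-$ and $e^+$ be the beginning and the end of $e$. To each
vertex $v$ attach a regular component with ring $\C[[s_v]]$. To each edge attach
a cusp with ring $\C[[t_e^2,t_e^{m_e}]]$. Let $S$ be the sum of $\C$ and the
maximal ideals of all these rings.

For $f\in S$ denote by $f_v$, $f_e'$ and $f_e''$ the coefficients of $s_v$,
$t_e^2$ and $t_e^{m_e}$. They are co-ordinates on $\m_S/\m_S^2$. For non-zero
numbers $\alpha_e$ and $\beta_e$ put
$$R(\alpha,\beta)=\{f\in S:\ f_e'=\alpha_ef_{e^-},\ \ f_e''=\beta_ef_{e^+}
\text{ for all }e\}.$$
This is a ring, since it contains $\C+\m_S^2$. Its value semigroup does not
depend on $\alpha$ and $\beta$, because rescaling individual coefficients
preserves orders. The ring $R(1,1)$ belongs to the multigerm $F$ with
co-ordinate functions
\begin{equation}\label{graph}
s_v+\sum_{e^-=v}t_e^2+\sum_{e^+=v}t_e^{m_e},\quad
s_v^2,\quad s_v^3,\quad t_e^4,\quad t_e^6,\quad t_e^{m_e+2},\quad t_e^{m_e+4}.
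\end{equation}

\begin{lemma}\label{torus}
$M(F)$ is the quotient of the torus $\{(\alpha,\beta)\}$ by the subgroup of
elements $\alpha_e=b_e^2/a_{e^-}$, $\beta_e=b_e^{m_e}/a_{e^+}$, where
$a_v,b_e\in\C^*$.
\end{lemma}

\begin{proof}
Let $R'$ have the same value semigroup as $F$. The value semigroup determines
the dimensions of the quotients of the filtration by orders, and hence $\delta$.
By projection it also determines the value semigroups of all sub-multigerms.
A branch with semigroup $\langle2,m\rangle$ is monomial in a suitable parameter.
So we may assume that $R'\subset S$, and that $R'$ maps onto the ring of each
component.

Let $v$ be an endpoint of $e$, and restrict to these two components. Comparing
$\delta$, we see that the image of $R'$ has codimension one in the image of $S$.
A subalgebra of codimension one in a local algebra contains the square of the
maximal ideal. So the image is given by an equation
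$$f_v=\lambda f_e'+\mu f_e'',\qquad(\lambda,\mu)\ne(0,0).$$
We have $\mu\ne0$ if and only if some function has order $1$ in $s_v$ and order
greater than $2$ in $t_e$. This is a property of the semigroup. Hence $\mu=0$
for $v=e^-$, and $\mu\ne0$ for $v=e^+$.

The change $t_e\mapsto t_e+ct_e^{m_e-1}$ preserves $S$ and $f_e'$, and replaces
$f_e''$ by $f_e''+2cf_e'$. Using it we make $\lambda=0$ for $v=e^+$. Then
$R'\subset R(\alpha,\beta)$ for some $\alpha,\beta$. The two rings have the same
$\delta$, so they are equal.

A conjugation between two rings $R(\alpha,\beta)$ preserves $S$. Let its linear
part multiply $s_v$ by $a_v$ and $t_e$ by $b_e$. It replaces $f_v$, $f_e'$,
$f_e''$ by $a_vf_v$, $b_e^2f_e'$, $b_e^{m_e}f_e''+c_ef_e'$. The equations for the
pair $(e,e^+)$ force $c_e=0$. So it acts on $(\alpha,\beta)$ in the stated way.
Linear changes give all $a_v$ and $b_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
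First let the graph be a square, made of two oriented paths with a common
beginning and a common end, labelled $(m_1,m_2)$ and $(m_3,m_4)$. By
Lemma~\ref{torus}, $M(F)$ is the cokernel of a homomorphism between two tori of
dimension $8$. The Lie algebra of its kernel is given, in logarithmic
co-ordinates, by $a_{e^-}=2b_e$ and $a_{e^+}=m_eb_e$. Hence
$$M(F)\cong\C^*\ \text{ if }\ m_1m_2=m_3m_4,\qquad
M(F)\text{ is a point otherwise.}$$

Now take a disjoint union of $k$ squares, one for each equation. Write a linear
equation as $\ell(n)=\ell'(n)$, where $\ell$ and $\ell'$ are affine with
non-negative integer coefficients. Give its square the labels
$(2\ell+3,\,3)$ and $(2\ell'+3,\,3)$. Give the square of an equation
$n_in_j=n_l$ the labels
$$(6n_i+9,\ 2n_j+3)\quad\text{and}\quad(3,\ 4n_l+6n_i+6n_j+9).$$
In both cases $m_1m_2=m_3m_4$ is equivalent to the given equation. So
\eqref{graph} defines a series $F_n$ with the required moduli spaces.

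Here $\nu=12k$. The co-ordinates $s_v^2$ and $t_e^4$ show that sheets of
different components have contact at most $2$. Clusters of level greater than
$2$ thus have at most two sheets, and $w(F_n)\le2\nu^2$. By Theorem~\ref{T1},
$\md F_n=O(k^2)$, uniformly in $n$.

By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mty}, there is
an integer polynomial $P(n_1,\ldots,n_p)$ for which no algorithm decides, given
$c$, whether $P=0$ has a solution in non-negative integers with $n_1=c$.
Introduce new variables for the monomials of $P$ and their partial products. Then
$P=0$ and $n_1=c$ become a system of the permitted form, whose number $k$ of
equations does not depend on $c$. The corresponding series have uniformly
bounded stable modality, and the system is solvable if and only if
$\max_n\dim M(F_n)=k$.
\end{proof}

\end{document}
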